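\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title[A short proof of the Arnal--Siegl resolvent estimates]{A short proof of
the Arnal--Siegl resolvent estimates for Schr\"odinger operators with complex
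potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the two theorems of Arnal and Siegl on the asymptotics
of $\|(H-\la)^{-1}\|$ for $H=-\partial_x^2+V$ with an unbounded complex
potential, as $\la\to\infty$ in the range of $V$ or in $\R_+$. In both cases we
approximate the rescaled resolvent itself in operator norm, using integration by
parts, so the upper and lower bounds are obtained together. No pseudomodes or
pseudo-differential operators are needed. The first theorem is recovered exactly.
The second is obtained with a slightly smaller remainder and for potentials with
only one derivative.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The resolvent of a Schr\"odinger operator $H=-\partial_x^2+V$ with complex $V$
can be very large far away from the spectrum. Davies \cite{Da} showed this by
constructing semi-classical pseudomodes, and Krej\v{c}i\v{r}\'ik and Siegl
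\cite{KS} extended the construction to potentials with no scaling symmetry. Upper
bounds near the boundary of the numerical range go back to Boulton \cite{Bo} for
quadratic $V$. They were developed by semi-classical methods in \cite{DSZ,PS,BM},
among other works.

For general unbounded potentials in one dimension, the exact asymptotics were
found by Arnal and Siegl \cite{AS}, whose paper has two main theorems. Write
$V=V_1+iV_2$. The first one, \cite[Thm.~3.2]{AS}, concerns $H$ in $L^2(\R_+)$ and
$\la=V(x_b)$, where $V_2(x_b)=b$. It reads
\begin{equation}\label{eq:intro1}
\|(H-\la)^{-1}\|=\|A_{r,\theta}^{-1}\|\,V_2'(x_b)^{-\frac23}
\bigl(1+\BigO(\kappa_b+\Upsilon(x_b))\bigr),\qquad b\to+\infty,
\end{equation}
where $A_{r,\theta}$ is a complex Airy operator. The second one,
\cite[Thm.~4.2]{AS}, concerns $H$ in $L^2(\R)$ with $V=iV_2$ smooth, even and
regularly varying of index $\beta>0$. With $A_\beta=-\partial_x+|x|^\beta$ and
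$t_aV_2(t_a)=2\sqrt a$, it reads
\begin{equation}\label{eq:intro2}
\|(H-a)^{-1}\|=\|A_\beta^{-1}\|\,V_2(t_a)^{-1}
\bigl(1+\BigO(\iota(t_a)+(a^{\frac12}t_a)^{-l_{\beta,\eps}})\bigr),
\qquad a\to+\infty,
\end{equation}
where $l_{\beta,\eps}=\min\{1,\frac12+\beta\}-\eps$ and $\eps>0$ is arbitrarily
small. The quantities $\kappa_b$, $\Upsilon$ and $\iota$ are defined in
Sections~\ref{sec:iR} and~\ref{sec:R}.

Both proofs in \cite{AS} have four parts: an estimate away from the turning
points, an estimate near them, a pseudomode built from a singular vector, and a
gluing argument. For \eqref{eq:intro2} they are carried out in Fourier space.
There the commutators with the cut-offs call for pseudo-differential calculus and
for separate arguments in several ranges of $\beta$. The same scheme has since
been applied to damped wave operators \cite{Ar} and Dirac operators \cite{ANS}.
We know of no other proof of the two theorems in their full generality.

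In this paper we prove \eqref{eq:intro1} under the original assumptions
(Theorem~\ref{thm:iR}), and \eqref{eq:intro2} under weaker assumptions and with
$l_{\beta,\eps}$ replaced by $1$ (Theorem~\ref{thm:R}). Let $T$ be a rescaled
version of $H-\la$. We exhibit a bounded operator $R$ such that $u-RTu$ is small
compared with the graph norm of $u$, for \emph{every} $u\in\Dom(T)$. Then
$T^{-1}$ is close to $R$, which gives both bounds. Each theorem needs one a
priori estimate and one identity.
\begin{enumerate}[\upshape (1),wide]
\item For \eqref{eq:intro1}, $R=A_{r,\theta}^{-1}$. The a priori estimate comes
from testing $Tu$ against $u$ and against $mu$, where $m$ is a truncated linear
function. The identity is Lagrange's identity, integrated against a tent
function.
\item For \eqref{eq:intro2}, $T=L+iW$ with $L=(-\partial_x^2-k^2)/(2k)$ and
$k=a^{1/2}t_a$. For $P_\pm=\mp i\partial_x-k$, partial fractions give formally
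$L^{-1}=P_+^{-1}+P_-^{-1}$. We show that this almost survives the addition of the
potential:
\[
(L+iW)^{-1}=(P_++iW)^{-1}+(P_-+iW)^{-1}+\BigO(k^{-1}).
\]
The error comes from a single commutator, $[P_\pm,W]=\mp iW'$.
\end{enumerate}

Several ingredients are borrowed. The scalings and the model operators are those
of \cite{AS}. So are the device of sharing the difference of two potentials
between two resolvents, which produces $\Upsilon$ and $\iota$
\cite[Props.~3.4, 4.9]{AS}, and the explicit inversion of $-\partial_x+w$
\cite[App.~A]{AS}. The closest precedent for Proposition~\ref{prop:iR} is the
weak resolvent identity with a cut-off that Semor\'adov\'a and Siegl
\cite[Thm.~3.2]{SS} use for accretive operators with separated graph norms.
Bounded multipliers that follow the sign of $\Im V$ appear in \cite{AH}, and
similar energy estimates are familiar for shear flows, see \cite{We} and
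\cite[App.~B]{AB}. The splitting of a function into right- and left-moving waves
is classical, see e.g.\ \cite{Br}. No result of \cite{AS} is used in our proofs.
We quote only the qualitative facts of Sub-section~\ref{ssec:ops}, which are
already needed to state the theorems.

Section~\ref{sec:prelim} contains the notation and an elementary comparison
lemma. The two theorems are proved in Sections~\ref{sec:iR} and~\ref{sec:R},
which are independent of each other, and Section~\ref{sec:rem} adds two remarks.

\section{Notation and preliminaries}\label{sec:prelim}

The $L^2$ inner product $\langle\cdot,\cdot\rangle$ is linear in its first
argument, $\|\cdot\|$ is the $L^2$ norm or the operator norm, and $\|\cdot\|_p$
is the $L^p$ norm. For an operator $T$ we put $\|u\|_T:=\|Tu\|+\|u\|$. If $I$ is
an interval with characteristic function $\chi_I$, we regard $L^2(I)$ as a
subspace of $L^2(\R)$ through extension by zero. For a function $Q$ on $I$ we set
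\[
\Dom(Q):=\{u\in L^2(I):Qu\in L^2(I)\},\qquad
\cD(I,Q):=W^{2,2}(I)\cap W^{1,2}_0(I)\cap\Dom(Q).
\]
The constants in $\ls$, $\gs$, $\approx$ and $\BigO$ may depend on $V$, but not
on the spectral parameter or on the functions being estimated.

\subsection{Schr\"odinger and Airy operators}\label{ssec:ops}
We take two standard facts for granted.
\begin{enumerate}[\upshape (F1),wide]
\item Let $I$ be $\R$ or $\R_+$ and let $V\in L^\infty_{\rm loc}(\ov I)$ have
$\Re V\ge0$. Suppose that $V$ is $C^1$ outside a bounded set, and that
$|V|\to\infty$ and $|V'|=o(|V|^{3/2})$ at infinity. Then $-\partial_x^2+V$ with
domain $\cD(I,V)$ is closed and has compact resolvent. See \cite{AH,KRRS} or the
summary in \cite[Sec.~2.1]{SS}; the part of $V$ on a bounded set is a bounded
perturbation.
\item For $r>0$ and $0<|\theta|<\pi$, the Airy operator
$A_{r,\theta}:=-\partial_x^2+re^{i\theta}x$ with domain $\cD(\R,x)$ is closed,
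has empty spectrum and satisfies $A_{r,\theta}^*=A_{r,-\theta}$. See \cite{He}.
\end{enumerate}

\subsection{Approximate left inverses}

\begin{lemma}\label{lem:comp}
Let $T$ be an operator with compact resolvent in $L^2(I)$ and let $R$ be a
bounded operator on $L^2(\R)$. Suppose that, for some $\eps\le1/2$,
\[
\|u-RTu\|\le\eps\|u\|_T,\qquad u\in\Dom(T).
\]
Then $T$ is boundedly invertible and $\|(T^{-1}-R)\chi_I\|\le2\eps(1+\|R\|)$.
\end{lemma}

\begin{proof}
We have $\|u\|_T\le(1+\|R\|)\|Tu\|+\eps\|u\|_T$, so
$\|u\|_T\le2(1+\|R\|)\|Tu\|$. Thus $T$ is injective and, having compact
resolvent, boundedly invertible. Now take $u=T^{-1}f$ with $f\in L^2(I)$ in the
hypothesis.
\end{proof}

\section{The resolvent along the range of $V$}\label{sec:iR}

\subsection{Assumptions and statement of the result}
The following conditions are those of \cite[Asm.~3.1]{AS}.

\begin{assumption}\label{asm:iR}
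Let $V\in L^\infty_{\rm loc}(\ov{\R_+})\cap C^2((x_0,\infty))$, $x_0\ge0$, have
real part $V_1\ge0$ and imaginary part $V_2$. For some $\nu\ge-1$ and $l\ge0$:
\begin{enumerate}[\upshape (i)]
\item $V_2'>0$ on $(x_0,\infty)$ and $V_2(x)\to+\infty$ as $x\to+\infty$;
\item $V_2'(x)\ls V_2(x)x^\nu$ and $|V''(x)|\ls V_2'(x)x^\nu$ for $x>x_0$;
\item $\Upsilon(x):=x^\nu V_2'(x)^{-1/3}\to0$ as $x\to+\infty$;
\item $V_1'(x)/V_2'(x)\to l$ as $x\to+\infty$.
\end{enumerate}
\end{assumption}

These conditions give $|V'|\,|V|^{-3/2}\ls\Upsilon^{3/2}=o(1)$ at infinity, so
(F1) applies to $H:=-\partial_x^2+V$ with $\Dom(H):=\cD(\R_+,V)$. For large $b$,
let $x_b>x_0$ be the solution of $V_2(x_b)=b$, and put
\[
\la:=V(x_b),\qquad c=re^{i\theta}:=l+i,\qquad
\kappa_b:=\left|\frac{V'(x_b)}{V_2'(x_b)}-c\right|,
\]
with $r>0$ and $\theta\in(0,\pi/2]$. Then $x_b\to+\infty$ and $\kappa_b\to0$ as
$b\to+\infty$.

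\begin{theorem}\label{thm:iR}
Under Assumption~\ref{asm:iR}, $H-\la$ is boundedly invertible for all large $b$
and
\[
\|(H-\la)^{-1}\|=\|A_{r,\theta}^{-1}\|\,V_2'(x_b)^{-\frac23}
\bigl(1+\BigO(\kappa_b+\Upsilon(x_b))\bigr),\qquad b\to+\infty.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:iR}}
Throughout, $b$ is large, $A:=A_{r,\theta}$ and $\rho:=V_2'(x_b)^{-1/3}$. The
substitution $x=x_b+\rho y$ shows that $\rho^2(H-\la)$ is unitarily equivalent to
\[
T:=-\partial_y^2+Q,\qquad
Q(y):=\rho^2\bigl(V(x_b+\rho y)-V(x_b)\bigr),
\]
with domain $\cD(I,Q)$, where $I:=(-x_b/\rho,\infty)$. We write $Q=Q_1+iQ_2$ and
set
\begin{equation}\label{eq:m}
N:=\frac1{2\Upsilon(x_b)},\qquad m(y):=\max\{-N,\min\{y,N\}\}.
\end{equation}
Note that $N\to+\infty$. Since $\nu\ge-1$, we have
$\rho N=x_b^{-\nu}/2\le x_b/2$, and so $[-N,N]\subset I$.

\subsubsection{Step 1: the rescaled potential}

\begin{lemma}\label{lem:Q}
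For all large $b$,
\begin{align}
|Q(y)-cy|&\ls\kappa_b|y|+N^{-1}y^2&&\text{for }|y|\le N,\label{eq:taylor}\\
m^2+|Q_1|&\ls1+mQ_2&&\text{a.e.\ in }I.\label{eq:sign}
\end{align}
\end{lemma}

\begin{proof}
For $|y|\le N$ the point $x=x_b+\rho y$ lies in $[x_b/2,3x_b/2]$, so
$\rho x^\nu\approx N^{-1}$. Assumption~\ref{asm:iR}~(ii) therefore gives
$|Q''|\ls N^{-1}Q_2'$ on $[-N,N]$. In particular $|(\log Q_2')'|\ls N^{-1}$
there. As $Q_2'(0)=1$, it follows that
\begin{equation}\label{eq:Qloc}
Q_2'\approx1,\qquad|Q''|\ls N^{-1}\qquad\text{on }[-N,N].
\end{equation}
Since $Q(0)=0$ and $|Q'(0)-c|=\kappa_b$, Taylor's formula yields
\eqref{eq:taylor}.

Fix $x_1>x_0$ so large that $|V_1'|\le(l+1)V_2'$ on $[x_1,\infty)$ and
$V_2\le V_2(x_1)$ a.e.\ on $(0,x_1)$, and let $x_b>2x_1$. Then $Q_2\le Q_2(-N)$
a.e.\ to the left of $-N$, and $Q_2\ge Q_2(N)$ to the right of $N$. Together with
\eqref{eq:Qloc}, this gives $mQ_2\gs m^2$ a.e.\ in $I$.

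For $x\ge x_1$, integration gives $|V_1(x)-V_1(x_b)|\le(l+1)|V_2(x)-b|$. For
a.e.\ $x<x_1$, using this at $x_1$,
\[
|V_1(x)-V_1(x_b)|\le2\|V_1\|_{L^\infty(0,x_1)}+(l+1)(b-V_2(x_1))
\ls b-V_2(x_1)\le b-V_2(x).
\]
Thus $|Q_1|\ls|Q_2|$ a.e.\ in $I$. Finally, $|Q_2|\ls1$ for $|y|\le1$ by
\eqref{eq:Qloc}, and $|Q_2|\le mQ_2$ for $|y|\ge1$. This proves \eqref{eq:sign}.
\end{proof}

\subsubsection{Step 2: an a priori estimate}

\begin{lemma}\label{lem:energy}
For all large $b$, all $u\in\Dom(T)$ and all $v\in\Dom(A^*)$,
\[
\|u'\|+\|mu\|\ls\|u\|_T,\qquad\|v\|+\|v'\|+\|mv\|\ls\|A^*v\|.
\]
\end{lemma}

\begin{proof}
Take the real part of $\langle Tu,u\rangle$ and the imaginary part of
$\langle Tu,mu\rangle$. Since $m$ is real and bounded with $|m'|\le1$,
integration by parts gives
\begin{align*}
\|u'\|^2&\le\|Tu\|\|u\|+\int_I|Q_1||u|^2,\\
\int_ImQ_2|u|^2&=\Im\langle Tu,mu\rangle-\Im\langle u',m'u\rangle
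\le\|Tu\|\|mu\|+\|u'\|\|u\|.
\end{align*}
Add $\|mu\|^2$ to the first line, then use \eqref{eq:sign} and the second line:
\[
\|u'\|^2+\|mu\|^2\ls\|Tu\|\|u\|+\|u\|^2+\|Tu\|\|mu\|+\|u'\|\|u\|.
\]
Young's inequality gives the first claim.

The only property of $Q$ used was \eqref{eq:sign}. It also holds for the
potential $cy$ on $\R$, because $m^2+l|y|\le(1+l)(1+my)$. Hence
$\|v'\|+\|mv\|\ls\|\ov v\|_A=\|A^*v\|+\|v\|$, and $\|v\|\ls\|A^*v\|$ by (F2).
\end{proof}

\subsubsection{Step 3: comparison with the Airy operator}

\begin{proposition}\label{prop:iR}
For all large $b$, the operator $T$ is boundedly invertible and
$\|T^{-1}\chi_I-A^{-1}\|\ls\kappa_b+N^{-1}$.
\end{proposition}

\begin{proof}
Let $u\in\Dom(T)$, $g\in L^2(\R)$ and $v:=(A^*)^{-1}g$. Then
$\langle u-A^{-1}Tu,g\rangle=\int_IF$, where
\[
F:=u\,\ov g-(Tu)\,\ov v=(u'\ov v-u\ov v')'+(cy-Q)u\ov v.
\]
The tent function $\phi:=1-|m|/N$ is supported in $[-N,N]$ and has
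$|\phi'|\le N^{-1}$. We use the first expression for $F$ in $\int(1-\phi)F$ and
the second one in $\int\phi F$:
\[
\int_IF=\frac1N\int_I|m|\bigl(u\,\ov g-(Tu)\,\ov v\bigr)
-\int_I\phi'(u'\ov v-u\ov v')+\int_I\phi\,(cy-Q)u\ov v.
\]
By \eqref{eq:taylor}, $\phi|cy-Q|\ls\kappa_b|m|+N^{-1}m^2$. Therefore
\begin{align*}
\Bigl|\int_IF\Bigr|\ls\kappa_b\|mu\|\|v\|
&+N^{-1}\bigl(\|mu\|\|g\|+\|Tu\|\|mv\|\bigr)\\
&+N^{-1}\bigl(\|u'\|\|v\|+\|u\|\|v'\|+\|mu\|\|mv\|\bigr).
\end{align*}
By Lemma~\ref{lem:energy}, the right-hand side is
$\ls(\kappa_b+N^{-1})\|u\|_T\|g\|$. Lemma~\ref{lem:comp} now shows that $T$ is
boundedly invertible and $\|(T^{-1}-A^{-1})\chi_I\|\ls\kappa_b+N^{-1}$. Outside
$I$ we have $|m|=N$, so Lemma~\ref{lem:energy} also gives
\[
\|A^{-1}(1-\chi_I)\|=\|(1-\chi_I)(A^*)^{-1}\|
\le N^{-1}\|m(A^*)^{-1}\|\ls N^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iR}]
By Proposition~\ref{prop:iR} and \eqref{eq:m},
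\[
\rho^{-2}\|(H-\la)^{-1}\|=\|T^{-1}\|=\|A^{-1}\|+\BigO(\kappa_b+\Upsilon(x_b)),
\]
and $\|A^{-1}\|$ is a positive number independent of $b$.
\end{proof}

\section{The resolvent along the real axis}\label{sec:R}

\subsection{Assumptions and statement of the result}

\begin{assumption}\label{asm:R}
Let $V=iV_2$, where $V_2\in C^1(\R)$ is non-negative. For some $x_0>0$ and
$\beta>0$:
\begin{enumerate}[\upshape (i)]
\item $V_2$ is even;
\item $V_2'>0$ on $(x_0,\infty)$;
\item $W_t(x):=V_2(tx)/V_2(t)\to\omega(x):=|x|^\beta$ as $t\to+\infty$, for
every $x>0$;
\item $|V_2'(x)|\ls(1+V_2(x))(1+x^2)^{-1/2}$ for $x\in\R$.
\end{enumerate}
\end{assumption}

This is implied by \cite[Asm.~4.1]{AS}, which also requires $V_2\in C^\infty(\R)$
and bounds on all higher derivatives. By (ii), $V_2$ has a limit in $(0,+\infty]$
at $+\infty$, and (iii) excludes a finite one. In view of (iv), (F1) applies to
$H:=-\partial_x^2+V$ with $\Dom(H):=\cD(\R,V)$.

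For large $a$, let $t_a>x_0$ be the solution of $t_aV_2(t_a)=2\sqrt a$; clearly
$t_a\to+\infty$ as $a\to+\infty$. Let $A_\beta:=-\partial_x+\omega$ with domain
$W^{1,2}(\R)\cap\Dom(\omega)$, and put
\[
\iota(t):=\|(1+W_t)^{-1}-(1+\omega)^{-1}\|_\infty.
\]

\begin{theorem}\label{thm:R}
Under Assumption~\ref{asm:R}, $H-a$ is boundedly invertible for all large $a$ and
\[
\|(H-a)^{-1}\|=\|A_\beta^{-1}\|\,V_2(t_a)^{-1}
\bigl(1+\BigO(\iota(t_a)+(a^{\frac12}t_a)^{-1})\bigr),\qquad a\to+\infty.
\]
\end{theorem}

Since $l_{\beta,\eps}<1$ and $a^{1/2}t_a\to+\infty$, this contains
\eqref{eq:intro2}.

\subsubsection{Remarks on the assumptions}
Let $K\ge1$. We call an even, non-negative, locally absolutely continuous
function $w$ on $\R$ \emph{admissible} if
\[
\int_{-1}^1|w'|\le K\qquad\text{and}\qquad
w(x)\ge1,\quad|w'(x)|\le K\frac{w(x)}{|x|}\quad\text{for }|x|\ge1.
\]
Such a $w$ grows at most polynomially, and for every measurable $h$
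\begin{equation}\label{eq:w'}
\int_\R|w'h|\le K\bigl(\|h\|_\infty+\|wh\|_1\bigr).
\end{equation}

We can fix $K$ so that $\omega$ and all $W_t$ with $t$ large are admissible. For
$\omega$ this is clear. Let $t>x_0$ and $V_2(t)\ge1$. For $|x|\ge1$ we have
$V_2(tx)\ge V_2(t)\ge1$, so $W_t(x)\ge1$ and, by (iv),
$|W_t'(x)|\ls W_t(x)/|x|$. Moreover, by (i) and (ii),
\[
\int_{-1}^1|W_t'|=\frac2{V_2(t)}\int_0^t|V_2'|\le2\int_0^{x_0}|V_2'|+2.
\]

We also note that $\iota(t)\to0$ as $t\to+\infty$. Indeed, on $[0,\infty)$ the
function $W_t$ differs by $\BigO(1/V_2(t))$ from the non-decreasing function
$\widetilde W_t(x):=V_2(\max\{tx,x_0\})/V_2(t)$. The monotone functions
$(1+\widetilde W_t)^{-1}$ converge pointwise on the compact interval $[0,\infty]$
to the continuous function $(1+\omega)^{-1}$, hence they converge uniformly.

\subsection{Proof of Theorem~\ref{thm:R}}
Throughout, $a$ is large, $W:=W_{t_a}$ and $k:=a^{1/2}t_a\ge8K$. Since
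$t_a^2V_2(t_a)=2k$, the dilation by $t_a$ shows that $(H-a)/V_2(t_a)$ is
unitarily equivalent to
\[
T:=L+iW,\qquad L:=\frac{-\partial_x^2-k^2}{2k},\qquad\Dom(T)=\cD(\R,W).
\]
We use the self-adjoint operators $L$ on $W^{2,2}(\R)$ and
$P_\pm:=\mp i\partial_x-k$ on $W^{1,2}(\R)$. They satisfy $P_++P_-=-2k$ and
$P_+P_-=P_-P_+=-2kL$. Hence every $u\in W^{2,2}(\R)$ splits as
\begin{equation}\label{eq:split}
u=u_++u_-,\qquad
u_\pm:=-\frac{P_\mp u}{2k}=\frac12\Bigl(u\mp\frac{iu'}k\Bigr),\qquad
P_\pm u_\pm=Lu.
\end{equation}

\subsubsection{Step 1: an a priori estimate}

\begin{lemma}\label{lem:sep}
Let $w$ be admissible and let $P\in\{L,P_+,P_-\}$. Let $S$ be $P+iw$ or $P-iw$,
with domain $\Dom(P)\cap\Dom(w)$. Then, with a constant depending only on $K$,
\[
\|Pu\|+\|wu\|+\|u\|_\infty\ls\|u\|_S,\qquad u\in\Dom(S).
\]
\end{lemma}

\begin{proof}
Put $E:=\|Pu\|+\|wu\|$ and $\sigma:=\|u\|+E/k$. If $P=L$, let $u_\pm$ be as in
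\eqref{eq:split}. If $P=P_\pm$, let $u_\pm:=u$ and $u_\mp:=0$. In all cases
$u=u_++u_-$ and $\|u_\pm\|\le\sigma$; for $P=L$ this holds because
\[
\|u'\|^2=k^2\|u\|^2+2k\langle Lu,u\rangle\le(k\|u\|+\|Lu\|)^2.
\]
From the identity $(|u_\pm|^2)'=\mp2\Im(\ov{u_\pm}\,P_\pm u_\pm)$ we obtain
\begin{equation}\label{eq:sup}
\|u_\pm\|_\infty^2\le\|u_\pm\|\|P_\pm u_\pm\|\le\sigma\|Pu\|.
\end{equation}
The same identity shows that the current
$J:=|u_+|^2-|u_-|^2=\Re(\ov u\,(u_+-u_-))$ satisfies $J'=-2\Im(\ov u\,Pu)$.
Moreover, $\|J\|_\infty\le\sigma\|Pu\|$ and $\|wJ\|_1\le2\sigma\|wu\|$, so
$\|w'J\|_1\le2K\sigma E$ by \eqref{eq:w'}. As $wJ$, $wJ'$ and $w'J$ are
integrable,
\[
2\Re\langle Pu,iwu\rangle=-\int_\R wJ'=\int_\R w'J.
\]
Expanding $\|Su\|^2$ and using $k\ge8K$, we get
\[
\tfrac12E^2\le\|Pu\|^2+\|wu\|^2\le\|Su\|^2+2K\sigma E
\le\|Su\|^2+2K\|u\|E+\tfrac14E^2.
\]
Thus $E\ls\|u\|_S$, and \eqref{eq:sup} gives the bound on $\|u\|_\infty$.
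\end{proof}

\subsubsection{Step 2: the first order operators}

\begin{lemma}\label{lem:first}
Let $w$ be admissible. The operator $B_w:=-\partial_x+w$ with domain
$W^{1,2}(\R)\cap\Dom(w)$ is boundedly invertible. The inverses
$R_\pm(w):=(P_\pm+iw)^{-1}$ exist and
\[
\|R_\pm(w)\|=\|B_w^{-1}\|\le e^2,\qquad R_\pm(w)^*=(P_\pm-iw)^{-1}.
\]
If $v=R_\pm(w)g$ or $v=R_\pm(w)^*g$ with $g\in L^2(\R)$, then
\begin{equation}\label{eq:v}
\|v\|+\|v\|_\infty+\|P_\pm v\|+\|wv\|\ls\|g\|.
\end{equation}
\end{lemma}

\begin{proof}
We have $P_++iw=ie^{ikx}B_we^{-ikx}$, so $B_w$ is closed by Lemma~\ref{lem:sep}.
It is injective because $\exp(\int_0^xw)\notin L^2(\R)$. For
$f\in C_c^\infty(\R)$, the function
\[
u(x):=\int_x^\infty\exp\Bigl(-\int_x^yw\Bigr)f(y)\,{\rm d}y
\]
solves $-u'+wu=f$. The exponential is at most $e^{2-(y-x)}$, so
$\|u\|\le e^2\|f\|$ by Young's convolution inequality. Also $u$ vanishes near
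$+\infty$ and is $\BigO(e^x)$ near $-\infty$. Since $w$ grows at most
polynomially, $u\in\Dom(B_w)$. By closedness and density, $B_w$ is onto and
$\|B_w^{-1}\|\le e^2$.

The reflection $x\mapsto-x$ and complex conjugation carry $P_++iw$ into the other
three operators $P_-+iw$, $P_\pm-iw$. So all four have inverses of norm
$\|B_w^{-1}\|$. The formula for $R_\pm(w)^*$ follows from
$\langle(P_\pm+iw)u,v\rangle=\langle u,(P_\pm-iw)v\rangle$, and \eqref{eq:v}
follows from Lemma~\ref{lem:sep}.
\end{proof}

Note that $B_\omega=A_\beta$. From now on we write $R_\pm:=R_\pm(W)$.

\subsubsection{Step 3: decoupling of the two waves}

\begin{proposition}\label{prop:R}
For all large $a$, the operator $T$ is boundedly invertible and
$\|T^{-1}-R_+-R_-\|\ls k^{-1}$.
\end{proposition}

\begin{proof}
Let $u\in\Dom(T)$, $g\in L^2(\R)$ and $v:=R_\pm^*g$. By \eqref{eq:split},
\begin{align*}
\langle u_\pm-R_\pm Tu,g\rangle
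&=\langle u_\pm,(P_\pm-iW)v\rangle-\langle(L+iW)u,v\rangle\\
&=-i\langle u_\mp,Wv\rangle=\frac i{2k}\langle P_\pm u,Wv\rangle\\
&=\frac i{2k}\Bigl(\langle Wu,P_\pm v\rangle\pm i\int_\R W'u\ov v\Bigr).
\end{align*}
The last step is an integration by parts. It is legitimate because $Wu\ov v$ and
the three terms of its derivative are integrable, see \eqref{eq:w'}. By
\eqref{eq:w'}, Lemma~\ref{lem:sep} and \eqref{eq:v}, the modulus of the bracket
is at most
\[
\|Wu\|\|P_\pm v\|+K\|u\|_\infty\|v\|_\infty+K\|Wu\|\|v\|\ls\|u\|_T\|g\|.
\]
Hence $\|u_\pm-R_\pm Tu\|\ls k^{-1}\|u\|_T$. Adding the two estimates gives
$\|u-(R_++R_-)Tu\|\ls k^{-1}\|u\|_T$, and Lemma~\ref{lem:comp} applies with
$I=\R$.
\end{proof}

\subsubsection{Step 4: computing the norm}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Let $\Pi_\pm$ be the orthogonal projection onto the functions whose Fourier
transform is supported in $\{\pm\xi\ge0\}$. The symbol of $P_\pm$ is $\pm\xi-k$,
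so $\|\Pi_\mp v\|\le k^{-1}\|P_\pm v\|$. By \eqref{eq:v},
\[
\|R_\pm-\Pi_\pm R_\pm\Pi_\pm\|\le\|\Pi_\mp R_\pm\|+\|\Pi_\mp R_\pm^*\|\ls k^{-1}.
\]
The operator $\Pi_+R_+\Pi_++\Pi_-R_-\Pi_-$ is block diagonal, so its norm is the
larger of the norms of the two blocks. Proposition~\ref{prop:R} and
Lemma~\ref{lem:first} thus give
\begin{equation}\label{eq:TB}
V_2(t_a)\|(H-a)^{-1}\|=\|T^{-1}\|=\|B_W^{-1}\|+\BigO(k^{-1}).
\end{equation}

It remains to replace $W$ by $\omega$. For $f,g\in L^2(\R)$, let $u:=R_+(W)f$ and
$v:=R_+(\omega)^*g$. Then
\[
\langle(R_+(W)-R_+(\omega))f,g\rangle
=\langle u,(P_+-i\omega)v\rangle-\langle(P_++iW)u,v\rangle
=i\int_\R(\omega-W)u\ov v.
\]
By the definition of $\iota$, we have $|\omega-W|\le\iota(t_a)(1+W)(1+\omega)$.
So, by \eqref{eq:v}, the integral is $\BigO(\iota(t_a)\|f\|\|g\|)$. Hence
$\|B_W^{-1}\|=\|A_\beta^{-1}\|+\BigO(\iota(t_a))$. Inserting this into
\eqref{eq:TB} proves the theorem, since $\|A_\beta^{-1}\|$ is a positive number
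independent of $a$.
\end{proof}

\section{Further remarks}\label{sec:rem}

\subsection{The role of regular variation}
Up to \eqref{eq:TB}, regular variation served only to ensure that $V_2$ is
unbounded. Thus \eqref{eq:TB} remains true if Assumption~\ref{asm:R}~(iii) is
replaced by $V_2(x)\to+\infty$ as $x\to+\infty$.

\subsection{Monomial potentials}
For $V(x)=ix^{2n}$ with a positive integer $n$, we have $\iota=0$ and
$t_a=(2\sqrt a)^{1/(2n+1)}$. Theorem~\ref{thm:R} gives directly
\[
\|(H-a)^{-1}\|=\|A_{2n}^{-1}\|\,(4a)^{-\frac n{2n+1}}
\bigl(1+\BigO(a^{-\frac{n+1}{2n+1}})\bigr),\qquad a\to+\infty.
\]
This agrees with the improved remainder stated for these potentials in
\cite[Sub-sec.~7.1]{AS}.

\end{document}
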